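\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Subsequences of Index One]{On Subsequences of Index One in Sequences with a Term of High Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{zero-sum sequences, index of sequences, Lemke--Kleitman conjecture}

\subjclass[2020]{11B30, 11B50, 20K01}

\begin{abstract}
Let $G$ be a cyclic group of order $n$ and $S$ a sequence of $n$ terms from $G$. Gao, Li, Peng, Plyley and Wang showed that $S$ has a subsequence of index $1$ whenever $n>24318$ is prime and some term occurs at least $\frac{n-2}{10}$ times. We give a short, self-contained proof, based on the pigeonhole principle and the choice of one common denominator. It applies to every $n \ge 2$ and needs only a term of multiplicity at least $\max\{n/p,\,2n^{2/3}\}$, where $p$ is the least prime divisor of $n$. We also shorten the proofs of the same authors' counterexample to the Lemke--Kleitman conjecture and of their result for multiplicity at least $\frac n2$.
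\end{abstract}

\maketitle

\bigskip
\section{Introduction and Main Results}
\bigskip

Let $G$ be an additive cyclic group of order $n \ge 2$. Given a generator $g$, each element of $G$ equals $xg$ for a unique $x\in[1,n]$, which we call its {\it coordinate}. If the terms of a sequence $S$ over $G$ have coordinates $x_1,\ldots,x_l$, then one writes
\[
\|S\|_g=\frac{x_1+\ldots+x_l}{n}\,,
\]
and the {\it index} $\ind(S)$ is the least value of $\|S\|_g$ as $g$ runs through the generators. Savchev and Chen \cite{SC} and Yuan \cite{Yu} showed that every minimal zero-sum sequence with at least $\lfloor \frac n2\rfloor+2$ terms has index $1$. For arbitrary sequences, the following is a special case of a conjecture made by Lemke and Kleitman in 1989 (\cite[page 344]{LK}).

\begin{conj}\label{LKconj}
Every sequence of length $n$ over a cyclic group of order $n$ has a subsequence of index $1$.
\end{conj}

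Gao, Li, Peng, Plyley and Wang \cite{GLPPW} refuted this in general, and confirmed it when the highest multiplicity $\mathsf h(S)$ of a term of $S$ is large. The next three theorems are theirs.

\begin{theorem}\label{counter}
Let $m\ge 11$ be odd, and let $g$ generate a cyclic group of order $n=2m$. Then no subsequence of
\[
S=g^{m-3}\,(mg)\,\big((m+1)g\big)^{m-1}\,\big((m+2)g\big)^{(m-5)/2}
\]
has index $1$.
\end{theorem}

\begin{theorem}\label{half}
Every sequence $S$ of length $n$ over a cyclic group of order $n\ge2$ with $\mathsf h(S)\ge n/2$ has a subsequence of index $1$ and of length at most $\mathsf h(S)$.
\end{theorem}

\begin{theorem}\label{prime}
Let $p>24318$ be a prime. Every sequence $S$ of length $p$ over a group of order $p$ with $\mathsf h(S)\ge\frac{p-2}{10}$ has a subsequence of index $1$.
\end{theorem}

(They also note that the conclusion of Theorem \ref{half} for $\mathsf h(S)<4$ is immediate from two older results. We do not revisit that remark.) Most of \cite{GLPPW} is devoted to Theorem \ref{prime}. Its proof there uses an extremal choice of generator, Farey neighbors and Kneser's Theorem, and it consists of seven lemmas followed by numerical estimates in eight cases.

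Two later papers are closely related. Zeng, Li and Yuan \cite{ZLY} proved that $\mathsf h(S)\ge n/3$ forces a subsequence of index $1$ when $n\ge5$ is odd. In a recent preprint, Liu \cite{Liu} establishes Conjecture \ref{LKconj} for all sufficiently large primes, by a long argument involving Fourier analysis and a theorem on dense subset sums. One of its steps is the bound $\mathsf h(S)<11p^{2/3}$ for a counterexample $S$. This is \cite[Lemma A.1]{Liu}; we know that lemma only as it is quoted in the proof of \cite[Lemma 3.1]{Liu}, and make no claim about its proof. The quoted bound yields Theorem \ref{prime} only for $p>110^3=1331000$.

Our aim is a short proof of Theorem \ref{prime} in its whole range. The argument gives the following stronger statement with no additional work.

\begin{theorem}\label{main}
Let $G$ be a cyclic group of order $n\ge2$, let $p$ be the least prime divisor of $n$, and let $S$ be a sequence of length $n$ over $G$ with
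\[
\mathsf h(S)\ge\max\Big\{\frac np\,,\ 2n^{2/3}\Big\}\,.
\]
Then $S$ has a subsequence of index $1$.
\end{theorem}

Several ingredients come from \cite[Section 4]{GLPPW}: sorting the terms by nearby fractions, multiplying by a denominator, correcting a residue class with a few terms, and filling the remaining gap from an interval of subsums. In particular, assertion {\bf A1} in Section \ref{4} is a variant of \cite[Lemma 4.4.1]{GLPPW}. Reserved terms and least common multiples stopped at a threshold also occur in \cite[Sections 2 and 3]{Liu}, and for primes the exponent $2/3$ is due to Liu, as said above.

The simplification lies in how the denominators are combined. In \cite{GLPPW} the number of terms with a given denominator is bounded from above, and the bounds are added up case by case. We instead put several denominators over a common one, and show by a single inequality (assertion {\bf A3}) that any minimal set of denominators carrying enough weight produces the subsequence.

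Section \ref{2} contains the notation and the proof of Theorem \ref{counter}, and Section \ref{3} the proof of Theorem \ref{half}. Theorems \ref{prime} and \ref{main} are proved in Section \ref{4}, and Section \ref{5} discusses the hypothesis of Theorem \ref{main}. None of the proofs depends on a result from the papers cited.

\bigskip
\section{Notations and Proof of Theorem \ref{counter}}\label{2}
\bigskip

For integers $a,b$ we write $[a,b]$ for the set of integers $x$ with $a\le x\le b$. Sequences are finite and unordered, and are written multiplicatively, so that $g^h$ consists of $h$ copies of $g$. The length of $S$ is $|S|$. If $T$ is a subsequence of $S$, then $ST^{-1}$ is what remains after the terms of $T$ are removed. We recognize sequences of index $1$ as follows.

\begin{lemma}\label{crit}
Let $G=\langle g\rangle$ have order $n \ge 2$.
\begin{enumerate}
\item Let $T=(x_1g)\cdot\ldots\cdot(x_lg)$ with $x_i\in\mathbb Z$, and let $q$ be coprime to $n$. If there are positive integers $z_i\equiv qx_i \pmod n$ with $z_1+\ldots+z_l=n$, then $\ind(T)=1$.

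\smallskip
\item For every $s\in G$, the sequence $s^{\ord(s)}$ has index $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The generator $e$ with $qe=g$ gives $\|T\|_e=1$. Hence $T$ is nonempty with sum zero, so $\|T\|_{e'}$ is a positive integer for every generator $e'$.

2. Write $s=\frac{cn}{m}\,g$ with $m=\ord(s)$ and $\gcd(c,m)=1$. Choose $q$ coprime to $n$ with $qc\equiv1\pmod m$, and apply 1. with all $z_i=n/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose that $\|T\|_e=1$ for a generator $e$ and a subsequence
\[
T=g^{x}\,(mg)^y\,\big((m+1)g\big)^{z}\,\big((m+2)g\big)^{w}
\]
of $S$. Since $T$ has sum zero, $x+y+w$ is even and $m$ divides $x+z+2w$. As $T$ is neither empty nor the single term $mg$, we get
\begin{equation}\label{atleastm}
x+z+2w\ge m\,,
\end{equation}
and $2w\le m-5$ gives $x+z\ge5$.

With respect to $e$, the elements $g$ and $(m+1)g$ have coordinates $u$ and $m+u$ in some order, where $u\in[1,m-1]$. Thus $5u\le 2m$, and the coordinates of $mg$ and $(m+2)g$ are $m$ and $m+2u$. The coordinates of $T$ add up to $2m$ and $|T|\ge5$, so at most one of them is $m$ or more. If $g$ has coordinate $u$, this means that $y+z+w\le1$, whence $x+z+2w\le(m-3)+2$. Otherwise it means that $x+y+w\le1$, whence $x=y=w=0$ by parity, and $x+z+2w=z\le m-1$. Both conclusions contradict \eqref{atleastm}.
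\end{proof}

\bigskip
\section{Proof of Theorem \ref{half}}\label{3}
\bigskip

\begin{proof}[Proof of Theorem \ref{half}]
Let $g$ occur $h=\mathsf h(S)$ times in $S$. By Lemma \ref{crit}.2 we may suppose that $\ord(g)>h$. Then $g$ is a generator, $l=n-h$ satisfies $1\le l\le n/2$, and
\[
S=g^h\prod_{i=1}^{l}\big((y_i+1)g\big)\qquad\text{with}\quad n>y_1\ge\ldots\ge y_l\ge1\,.
\]
Let $t$ be minimal with $y_1+\ldots+y_t\ge l$, and put $\beta=y_1+\ldots+y_t+t$. If $t=1$, then $\beta\le n$. If $t\ge2$, then
\[
y_t+t-2\le y_1+\ldots+y_{t-1}\le l-1\,,
\]
and again $\beta\le(l-1)+(l+1)\le n$. So $g^{n-\beta}\prod_{i=1}^{t}\big((y_i+1)g\big)$ has index $1$. Its length is $n-(y_1+\ldots+y_t)\le h$, and in particular it is a subsequence of $S$.
\end{proof}

\bigskip
\section{Proof of Theorems \ref{prime} and \ref{main}}\label{4}
\bigskip

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $S$ has no subsequence of index $1$, and let $g$ occur $h=\mathsf h(S)$ times in $S$. By Section \ref{3} we have $h<n/2$. By Lemma \ref{crit}.2 we have $\ord(g)>h\ge n/p$, so $g$ is a generator. Define the integer $k$ by
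\[
kh<n\le(k+1)h\,.
\]
The hypothesis on $h$ gives $8k^3<n$ and $k<p$. In particular, all integers in $[1,k]$ are coprime to $n$.

Let $s=xg \in G$ with $x\in\mathbb Z$. We use Dirichlet's argument. Two of the $k+1$ points $0,x,\ldots,kx$ on the circle $\mathbb R/n\mathbb Z$ are at distance at most $\frac n{k+1}\le h$, so $|bx-an|\le h$ for some $b\in[1,k]$ and $a\in\mathbb Z$. Dividing by $\gcd(a,b)$ and changing $x$ by a multiple of $n$, we may suppose that $\frac ab$ is reduced and $0\le a<b$. Fix such $x,a,b$ for each $s$, taking $x=1$ and $\frac ab=\frac01$ for $s=g$. We call $\frac ab$ the {\it fraction} of $s$, and
\[
\omega(s)=x-\frac{an}{b}
\]
its {\it weight}. Thus $|\omega(s)|\le h/b$, $\omega(g)=1$, and
\begin{equation}\label{clear}
\text{if $b\mid q$, then $q\,\omega(s)$ is an integer congruent to $qx$ modulo $n$.}
\end{equation}
The weight $\omega(T)$ of a sequence $T$ is the sum of the weights of its terms.

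A {\it block} of length $b$ consists of $b$ terms which have the same fraction $\frac ab$, and whose weights are all positive or all nonpositive. The weight of a block is an integer in $[-h,h]$. We split off from $S(g^h)^{-1}$ as many disjoint blocks as possible, and consider only these blocks from now on. At most $b-1$ terms are left over for each fraction $\frac ab$ and each sign, hence at most $2(b-1)^2$ terms for each denominator $b$.

\begin{enumerate}
\item[{\bf A1.}] All terms of all blocks have positive weight.
\end{enumerate}

Otherwise some block $B$, with fraction $\frac ab$, has $\omega(B)\in[-h,0]$. Choose $d\in[1,b]$ and $c\in\mathbb Z$ with $ad=1+bc$. Every term $s=xg$ of $B$ satisfies
\[
dx-cn=\frac nb+d\,\omega(s)\ge\frac{n-kh}{b}>0\,,
\]
and these $b$ integers add up to $n+d\,\omega(B)$. By Lemma \ref{crit}.1 with $q=d$, the subsequence $Bg^{|\omega(B)|}$ has index $1$. This contradiction proves {\bf A1}.

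\smallskip
Call $b\in[1,k]$ {\it rich} if there are more than $2k$ blocks of length $b$. For each rich $b$, we {\it reserve} one block of least weight among those of length $b$, and call the others of that length {\it free}. For a set $D$ of rich numbers, let
\begin{itemize}
\item $q(D)$ be the least common multiple of $D$, with $q(\emptyset)=1$;
\item $W(D)$ be the total weight of the reserved blocks with length in $D$;
\item $M(D)$ be $h$ plus the total weight of the free blocks with length in $D$.
\end{itemize}
Then $q(D)$ is coprime to $n$, and $W(D)\le M(D)/(2k)$.

\begin{enumerate}
\item[{\bf A2.}] If $D$ is the set of all rich numbers, then $q(D)M(D)\ge n$.
\end{enumerate}

At most $2k$ blocks of each length are not free. So $g^h$ and the free blocks together contain all but at most
\[
\sum_{b=1}^k\big(2(b-1)^2+2kb\big)=\frac{5k^3+k}{3}\le2k^3<\frac n4
\]
terms of $S$. Now $q(D)M(D)$ is the sum of the positive integers $q(D)\,\omega(s)$ over the terms $s$ which they contain. By \eqref{clear}, the equation $q(D)\,\omega(s)=1$ determines $s$, so at most $h$ summands equal $1$. Hence $q(D)M(D)\ge2\cdot\frac{3n}4-h>n$, which proves {\bf A2}.

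\smallskip
Now fix a set $D$ of rich numbers which is minimal, under inclusion, with $q(D)M(D)\ge n$. Write $q,W,M$ for $q(D),W(D),M(D)$.

\begin{enumerate}
\item[{\bf A3.}] We have $W<n/q\le M$.
\end{enumerate}

Only $qW<n$ needs proof. If $|D|\le1$, then $qW\le kh<n$. Otherwise split $D$ into two nonempty parts, with corresponding values $q',M'$ and $q'',M''$. By minimality, $q'M'<n$ and $q''M''<n$. Since $M',M''\ge h$, this also gives $q',q''\le k$. Thus {\bf A3} follows from
\[
qW\le q'q''\,\frac{M'+M''}{2k}\le\frac{q'M'+q''M''}{2}<n\,.
\]

\smallskip
It remains to build a subsequence of weight $n/q$. For $b\in D$, let $a_b/b$ be the fraction of the reserved block of length $b$. These fractions are reduced, so they generate the subgroup $\frac1q\mathbb Z/\mathbb Z$ of $\mathbb Q/\mathbb Z$. Hence there are $c_b\in[0,b-1]$ with
\[
\sum_{b\in D}c_b\,\frac{a_b}{b}\equiv-\frac1q\pmod 1\,.
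\]
Let $U$ consist of $c_b$ terms from the reserved block of length $b$, for each $b\in D$. Then $\omega(U)\equiv n/q\pmod1$ and $0\le\omega(U)\le W$. So, by {\bf A3}, the number $n/q-\omega(U)$ is an integer in $[0,M]$.

The subsequences of $g^h$ realize every weight in $[0,h]$. Adjoin the free blocks with length in $D$ one at a time. Each has an integer weight in $[1,h]$, so it extends the interval of realized weights without leaving a gap. Therefore some sequence $V$, made up of such blocks and at most $h$ copies of $g$, has weight $n/q-\omega(U)$.

The subsequence $UV$ of $S$ has weight $n/q$. Its terms have positive weights, and the denominators of their fractions divide $q$. By \eqref{clear}, Lemma \ref{crit}.1 applies to the integers $q\,\omega(s)$ and gives $\ind(UV)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
For every prime $p\ge8006$, and so for every prime $p>24318$, we have $(p-2)^3>p^2(p-6)\ge8000p^2$. Thus $\frac{p-2}{10}>2p^{2/3}$, and Theorem \ref{main} applies with $n=p$.
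\end{proof}

\bigskip
\section{Remarks and an Open Problem}\label{5}
\bigskip

Let $p$ be the least prime divisor of $n$. If $n\ge8p^3$, then the hypothesis of Theorem \ref{main} is just $\mathsf h(S)\ge n/p$. This is close to best possible. For $n>p^2(p^3-p^2+p+1)$, Zeng, Li and Yuan \cite{ZLY} construct a sequence of length at least $n$ which has a term of multiplicity $\frac np-p(p-1)-1$ but no subsequence of index $1$.

If $n<8p^3$ and $n$ is sufficiently large, then $n<p^4$, and \cite[Theorem 1.2]{Liu} states that no hypothesis on $\mathsf h(S)$ is needed. Granting that result, the term $2n^{2/3}$ in Theorem \ref{main} can be omitted for all but finitely many $n$. For prime $n$, the following question is Conjecture \ref{LKconj}.

\smallskip
\noindent
{\bf Open Problem.} {\sl Does the conclusion of Theorem \ref{main} hold for every $n\ge2$ under the sole hypothesis $\mathsf h(S)\ge n/p$?}

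\bigskip
\end{document}
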